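# Beyond Tomescu's bound: clique-free graphs and the Brown–Erey conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connected $k$-chromatic graph on $n$ vertices has at most $(q)_k(q-1)^{n-k}$ proper $q$-colourings when $q\ge k\ge4$. We improve this bound for graphs with no $k$-clique, by a factor that depends on the clique number. For all but finitely many pairs $(k,q)$ we find the exact maximum for such graphs, together with all extremal graphs. We also prove the conjecture of Brown and Erey on 2-connected graphs and the conjecture of Engbers, Erey, Fox and He on $\ell$-connected graphs.

## 1. Introduction

Let $P_G(q)$ be the number of proper $q$-colourings of $G$, let $\omega(G)$ be the clique number, and write $(q)_k=q(q-1)\cdots(q-k+1)$. Throughout, $n=|V(G)|$. A *leaf extension* of $H$ is a graph obtained from $H$ by repeatedly adding leaves, possibly none.

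### Known results

Tomescu conjectured that every connected $k$-chromatic graph satisfies
$$P_G(q)\le (q)_k(q-1)^{n-k}\qquad(q\ge k\ge4),\tag{1}$$
with equality only for leaf extensions of $K_k$. Knox and Mohar proved this for $k=4$ [7] and, by computer, for $k=5$ [8]. Fox, He and Manners [5] proved it for $q=k$. Sun, Wang and Zeng [10] recently settled the remaining cases.

Brown and Erey [1] conjectured a stronger bound for 2-connected graphs, which is Theorem C below. It was known for $q=k$ (Engbers, Erey, Fox and He [4]), and for graphs that contain $K_k$ or have independence number 2 (Yang [11]). Engbers, Erey, Fox and He also proved Theorem D below for $q=k$ and conjectured it in general [4, Conjecture 5.3].

### New results

**Theorem A.** *Let $q\ge k\ge4$ and $0\le s\le\min\{k-3,q-4\}$ be integers. If $G$ is connected and $k$-chromatic with $\omega(G)\le k-s$, then*
$$P_G(q)\le (q)_k\,(q-1-s)\,(q-1)^{n-k-1}.$$
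*The inequality is strict if $s\ge1$.*

The case $s=0$ is (1). For $k=5$, Theorem A strengthens the main theorem of [8] at every $q\ge5$.

Let $D_k=K_{k-3}\vee C_5$, where $\vee$ denotes the join, and let $M$ be the Moser spindle.

**Theorem B.** *There is an absolute constant $q_0$ with the following property. If $q\ge q_0$, $4\le k\le q$, and $G$ is connected, $k$-chromatic and $K_k$-free, then*
$$P_G(q)\le\begin{cases}(q)_k\big((q-k+2)^2+1\big)(q-1)^{n-k-2},&k\ge5,\\[2pt] (q)_4\,(q-2)(q^2-3q+4)(q-1)^{n-7},&k=4.\end{cases}$$
*Equality holds exactly for the leaf extensions of $D_k$ when $k\ge5$, and of $M$ when $k=4$.*

We do not compute $q_0$, although $q\ge83$ suffices for $k=5$. The finitely many pairs $(k,q)$ not covered by Theorem B remain open.

**Theorem C (the Brown–Erey conjecture).** *If $G$ is 2-connected and $k$-chromatic, $n>k\ge4$ and $q\ge k$, then*
$$P_G(q)\le (q-1)_{k-1}\big((q-1)^{n-k+1}+(-1)^{n-k}\big).$$
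*Equality holds exactly when $G$ consists of $K_k$ and one ear joining two distinct vertices of the clique.*

**Theorem D.** *Fix $q\ge k\ge4$ and $\ell\ge3$. Every $\ell$-connected $k$-chromatic graph satisfies*
$$P_G(q)\le (q)_k(q-1)^{n-k-\ell+1}+O\big((q-2)^n\big).$$

The main term is attained by joining $\ell$ independent vertices to the disjoint union of $K_{k-1}$ and an independent set, as in [4].

We quote the single case $q=k=4$ of Theorem A from [5], and of Theorems C and D from [4]. We do not use the main theorems of [8] or [10], so we also obtain a computer-free proof of (1).

The main new tool is Lemma 5, which removes a random colour class and lowers $k$ and $q$ together. Its comparison with a random greedy process is in the spirit of the Overprediction Lemma of [5]. Lemma 1(b) and inequality (4) are variants of the vertex-deletion lemma of [8].

## 2. Preliminaries

For $q\ge4$ put
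$$y=q-1,\qquad x=1/y,\qquad \mu=1-x.$$
For connected $G$, with $k$ understood, define
$$\rho(G)=\rho_q(G)=\frac{P_G(q)}{q\,y^{\,n-1}},\qquad \theta(G)=\frac{\rho(G)}{\rho(K_k)}=\frac{P_G(q)}{(q)_k\,y^{\,n-k}},$$
and let $r(G)=|E(G)|-n+1$. Theorem A says that $\theta(G)\le1-sx$. We have
$$\rho_q(K_k)=\prod_{i=1}^{k-2}(1-ix)=\mu^{k-2}\rho_{q-1}(K_{k-1}),\qquad \rho(C_m)=\frac{1+(-1)^mx^{m-1}}{1+x}.\tag{2}$$

A graph is *$k$-critical* if it is $k$-chromatic and every proper subgraph is $(k-1)$-colourable. We use the following known facts.

**(F1)** For $k\ge4$, a $k$-critical graph is 2-connected and has minimum degree at least $k-1$. If it is not complete, then it is $K_k$-free, has a vertex of degree at least $k$ (Brooks' theorem), and satisfies $2|E|\ge(k-1)n+k-3$ (Dirac [3]).

**(F2)** A $k$-critical graph with connected complement has at least $2k-1$ vertices (Gallai [6]).

**(F3)** There are exactly two 4-critical graphs on seven vertices: $M$, with 11 edges, and the Mycielskian $M'$ of a triangle, with 12 edges (see [5, §6]). A triangle-free 4-chromatic graph has at least 11 vertices (Chvátal [2]).

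**(F4)** There is an absolute constant $a>0$ such that every graph satisfies $\chi\le\lceil(1-a)(\Delta+1)+a\omega\rceil$, where $\Delta$ is the maximum degree (Reed [9]).

A critical graph is a join of critical graphs with connected complements. A factor other than $K_1$ has chromatic number $k_i\ge3$, and its order $n_i$ satisfies $n_i-k_i\ge k_i-1$ by (F2). This gives:

**(F5)** Let $G$ be $k$-critical and not complete, with $k\ge4$, and put $N=n-k$. Then $N\ge2$ and $G=K_{k-h}\vee G'$, where $G'$ is $h$-critical and $3\le h\le 3N/2$. If $N=2$, then $G=D_k$. If $N=3$, then $G$ is $K_{k-4}\vee M$ or $K_{k-4}\vee M'$.

Direct counting gives
$$\theta(D_k)=(1-(k-3)x)^2+x^2,\quad \theta(M)=(1-x)(1-x+2x^2),\quad \theta(M')=(1-2x)^3+3x(1-x)^2.\tag{3}$$

Let $H$ be a connected subgraph of a connected graph $G$. An *ordering from $H$* is a linear order of $V(G)\setminus V(H)$ in which each vertex $u$ has $j(u)\ge1$ neighbours that lie in $H$ or precede $u$. Such an ordering always exists. Its *score* is $\sum_u\min\{j(u)-1,2\}$. If $H$ is induced, then $\sum_u(j(u)-1)=r(G)-r(H)$.

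**Lemma 1.** *Let $G$ be connected.*

*(a) If $H\subseteq G$ is connected, then $\rho(G)\le\rho(H)\le 1$.*

*(b) Suppose that $G-u$ is connected and $\deg u\ge j$. Suppose also that identifying any two nonadjacent vertices of $G-u$ gives a graph with $\rho\le\beta$, where $\beta\ge0$. Then*
$$\rho(G)\le(1-(j-1)x)\,\rho(G-u)+\tbinom j2x^2\beta .$$

*Proof.* For (a), colour along an ordering from $H$. Each new vertex has at most $y$ choices.

For (b), fix $j$ neighbours of $u$. A colouring of $G-u$ with $p$ monochromatic pairs among them has at most $q-j+p$ extensions. Each pair is monochromatic in at most $\beta qy^{n-3}$ colourings of $G-u$. Summing gives the claim. ∎

Put
$$z_1=1-x+x^2,\quad z_2=1-2x+3x^2,\quad z_3=1-3x+6x^2-2x^3,\quad z_4=1-4x+10x^2-6x^3.$$

**Lemma 2.** *Let $H$ be a clique in $G$ (possibly one vertex) and $\beta=\rho(H)$, or let $H$ be an induced odd cycle and $\beta=1/(1+x)$. If $G$ has an ordering from $H$ of score at least $t$, where $1\le t\le4$, then $\rho(G)\le\beta z_t$.*

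*Proof.* Add the vertices in order. Initially $\rho/\beta\le1$, and no step increases it. Identifying nonadjacent vertices preserves cliques and non-bipartiteness, so Lemma 1(b) always applies with this $\beta$. A step with $j(u)\ge2$ therefore takes a bound $z$ on $\rho/\beta$ to $f(z)$, and a step with $j(u)\ge3$ takes it to $g(z)$, where
$$f(z)=(1-x)z+x^2,\qquad g(z)=(1-2x)z+3x^2 .$$
By using weaker estimates where necessary, we may assume that the number of uses of $f$ plus twice the number of uses of $g$ is exactly $t$.

Both maps are increasing and preserve $[0,1]$. On this interval $f\circ f\le g$ and $f\circ g=g\circ f-x^3$. So for $t=1,2,3,4$ the final bound is at most $f(1)$, $g(1)$, $g(f(1))$, $g(g(1))$ respectively. These are $z_1,\dots,z_4$. ∎

We will twice use the following consequence.

**(Gap)** *Let $J$ be connected with $\chi(J)\ge k$, and suppose that all its noncomplete $k$-critical subgraphs have $\theta<1-x$. Then either $J$ is a leaf extension of $K_k$ and $\theta(J)=1$, or $\theta(J)\le z_1$.*

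Indeed, apply Lemma 2 if $J$ contains $K_k$, and Lemma 1(a) otherwise.

The next lemma is a form of the classical $st$-numbering.

**Lemma 3.** *Let $G$ be 2-connected and $\emptyset\ne S\subseteq V(G)$. Then $V(G)\setminus S$ has a linear order in which every vertex has a neighbour in $S$, or has both an earlier and a later neighbour.*

*Proof.* We grow a set $W\supseteq S$ with $W\setminus S$ suitably ordered. If $|W|=1$, add a neighbour. Otherwise, while $W\ne V(G)$, there is a path $a,u_1,\dots,u_m,b$ with $m\ge1$, distinct ends in $W$, and interior outside $W$. If one end, say $a$, lies in $S$, put $u_1,\dots,u_m$ at the start of the order. If neither end does, assume that $a$ precedes $b$ and insert $u_1,\dots,u_m$ immediately after $a$. ∎

## 3. Four-chromatic graphs

**Proposition 4.** *If $q\ge5$ and $G\ne K_4$ is 4-critical, then $\theta(G)<1-x$.*

*Proof.* Here $x\le1/4$. We use induction on $n$. If $n\le7$, then $G$ is $D_4$, $M$ or $M'$, and the claim follows from (3). Let $n\ge8$.

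*Step 1: every vertex $v$ satisfies*
$$\theta(G)\le\frac{\rho(G-v)}{1-x}+3x^2z_1.\tag{4}$$

Let $d=\deg v$. For each partition $\pi$ of $N(v)$ into two nonempty independent sets, form $J_\pi$ from $G-v$ by identifying each part to a vertex. The graph $J_\pi$ is connected. It is not 3-colourable, since a 3-colouring would extend to $G$.

A colouring of $G-v$ has at most $q-3+p$ extensions, where $p$ counts the partitions $\pi$ with both parts monochromatic. Indeed, $p=1$ if $N(v)$ receives two colours, and $p\ge3$ if it receives one. Since $\rho(K_4)=(1-x)(1-2x)$, we obtain
$$\theta(G)\le\frac{\rho(G-v)}{1-x}+x^{d-1}\sum_\pi\theta(J_\pi).$$
By induction, (Gap) applies to each $J_\pi$. If $d\ge4$, the last term is at most $(2^{d-1}-1)x^{d-1}\le7x^3\le3x^2z_1$.

If $N(v)=\{a,b,c\}$, it suffices to show that the graph $J$ obtained by identifying $a$ and $b$ is not a leaf extension of $K_4$. Suppose it is. The identified vertex lies in the $K_4$, because $G$ is $K_4$-free. As $G$ has minimum degree at least 3, the only possible leaf of $J$ is $c$, and then $c$ is adjacent to the identified vertex. Hence $n-2=|V(J)|\le5$, a contradiction.

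*Step 2: some vertex $v$ satisfies $\rho(G-v)\le(1-x)z_3$.*

Let $C$ be a shortest odd cycle, chosen with the largest degree sum. It is induced, and every other vertex has at most two neighbours on it. For a triangle this holds because $G$ is $K_4$-free. For a longer cycle, three neighbours would give a shorter odd cycle.

Take the order of Lemma 3 with $S=V(C)$. Both it and its reverse are orderings from $C$. Consider a vertex with $a$ neighbours on $C$, $e$ earlier neighbours and $l$ later neighbours. Since $a+e+l\ge3$, checking $a=0,1,2$ gives
$$\min\{a+e-1,2\}+\min\{a+l-1,2\}\ge a+1 .$$
So the two scores sum to at least
$$\sigma=n+\sum_{u\in C}(\deg u-3).$$
Let $v$ be the last vertex of the order with the larger score. Then $G-v$ has an ordering from $C$ of score at least $\lceil\sigma/2\rceil-2$.

Suppose that $C$ is a triangle. We claim that $\sigma\ge9$. Otherwise $n=8$ and every vertex in a triangle has degree 3. Let $u$ have degree at least 4. Then $N(u)$ is independent, so $G-N(u)$ is not bipartite. Hence the non-neighbours of $u$ form a triangle. This triangle receives at least eight edges from $N(u)$, a contradiction. Lemma 2 now gives $\rho(G-v)\le(1-x)z_3$.

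If $G$ is triangle-free, then $\sigma\ge11$ by (F3), so $\rho(G-v)\le z_4/(1+x)$. This suffices, because
$$(1-x^2)z_3-z_4=x\big[(1-x)(1-4x)+3x^2(1-2x)+2x^4\big]>0 .$$

*Conclusion.* The two steps give
$$\theta(G)\le z_3+3x^2z_1=1-x-x(2-9x+5x^2-3x^3).$$
The last bracket is decreasing in $x$ and equals $1/64$ at $x=1/4$. ∎

## 4. Removing a colour class

**Lemma 5.** *Let $q\ge k\ge5$, let $G$ be $k$-critical, and let $v\in V(G)$. Suppose that $\rho_{q-1}(H)\le B$ for every $(k-1)$-critical subgraph $H$ of $G$.*

*(i) If $\deg v\ge k$, then $\rho_q(G)<\mu^{k-3/2}\max\{\rho_{q-1}(G-v),\,\mu^{1/2}B\}$.*

*(ii) If $k\ge6$ and $1\le d\le\min\{\deg v,\,2k-2\}$, then $\rho_q(G)\le\mu^{d-2}B$.*

*Proof.* Fix $U\subseteq N(v)$ of size $d$, taking $d=k$ for (i). For a connected graph $C$ put
$$w(C)=\frac{P_C(y)}{(y-1)^{|V(C)|}}=\frac{\rho_{q-1}(C)}{\mu}.$$
Classifying colourings by the colour class $I$ of $v$ gives $P_G(q)=q\sum_IP_{G-I}(y)$, where $I$ ranges over the independent sets containing $v$. Equivalently,
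$$\rho_q(G)=\sum_I x^{|I|-1}\mu^{\,n-|I|}\prod_Cw(C),$$
where $C$ ranges over the components of $G-I$.

*Step 1: a random independent set.* Take the order of Lemma 3 with $S=\{v\}$, and choose it or its reverse by a fair coin. Independently, *mark* each vertex other than $v$ with probability $x$. Start with $I=\{v\}$ and scan the chosen order. A vertex is *blocked* if it has a neighbour already in $I$. It is added to $I$ if it is marked and not blocked.

For a given order, an output $I$ determines the number $b$ of blocked vertices, and it has probability $x^{|I|-1}\mu^{n-|I|-b}$.

Given $I$ and $u\notin I$, let $b(u)\in\{0,\frac12,1\}$ be the proportion of the two orders in which $u$ is blocked. Put $b(C)=\sum_{u\in C}b(u)$. The AM–GM inequality for the two orders gives
$$\rho_q(G)\le\mathbb E\,\Pi,\qquad\text{where }\ \Pi=\prod_C\mu^{b(C)}w(C).\tag{5}$$
We have $b(u)\ge\frac12$ whenever $u$ has a neighbour in $I$. Also $b(u)=1$ if $u\in N(v)$ or, by Lemma 3, if $u$ is isolated in $G-I$.

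*Step 2: a bound for every component.* For $u\in U$ define
$$\lambda(u)=\begin{cases}1&\text{if }\deg_{G-I}u=0,\\ 1/2&\text{if }\deg_{G-I}u=1,\\ x/3&\text{if }\deg_{G-I}u=2\text{ and both these neighbours lie in }U,\\ 0&\text{otherwise.}\end{cases}$$
We claim that
$$\mu^{b(C)}w(C)\le\prod_{u\in U\cap C}\mu^{1-\lambda(u)}.\tag{6}$$
This is equivalent to $w(C)\le\mu^{-h}$, where $h=\sum_{u\in C\setminus U}b(u)+\sum_{u\in C\cap U}\lambda(u)$. Every vertex of degree at most 2 in $C$ has a neighbour in $I$. There are three cases.

- If $C$ is a tree, then $w(C)=\mu^{-1}$. It is a single vertex or has two leaves, so $h\ge1$.
- If $r(C)=1$, then $w(C)\le1+(y-1)^{-3}\le1+x^2\le\mu^{-x}$, using $y\ge4$. If $C$ has a leaf, or is a cycle not contained in $U$, then $h\ge\frac12\ge x$. If it is a cycle in $U$, then $h\ge3\cdot x/3=x$.
- If $r(C)\ge2$, apply Lemma 2 from a single vertex, with $q-1$ colours. Writing $x'=1/(y-1)\le1/3$, we get $w(C)\le(1+x')(1-2x'+3x'^2)\le1$.

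This proves (6).

*Step 3: a distinguished component.* Suppose that $I\ne\{v\}$. For each component $C$, let $C^+$ be $C$ with a new vertex joined to $N(I)\cap C$. Some $C_0^+$ is not $(k-1)$-colourable, since otherwise $G$ would have a $(k-1)$-colouring that is constant on $I$. Put $Q=N(I)\cap C_0$. Then:

- $\chi(C_0)\ge k-1$, so $w(C_0)\le B/\mu$.
- $|Q|\ge k-1$, because $C_0$ is $(k-1)$-colourable.
- $Q\not\subseteq N(v)$, since otherwise $C_0^+$ would be isomorphic to a proper subgraph of $G$. In particular $|Q\setminus U|\ge1$.

Moreover $b(C_0)\ge|U\cap C_0|+\frac12|Q\setminus U|$. Applying (6) to the other components gives $\Pi\le\mu^{d-1/2}B\,\mu^{-L}$, where
$$L=\sum_{u\in U\setminus C_0}\lambda(u)-\frac{|Q\setminus U|-1}{2}\ \le\ \sum_{u\in U}\lambda(u).\tag{7}$$

If $I=\{v\}$, then $G-I$ is connected and $\Pi\le\mu^{d-1}\rho_{q-1}(G-v)$. Set $L=0$ in this case. By (5),
$$\rho_q(G)\le\mu^{d-1}\max\{\rho_{q-1}(G-v),\,\mu^{1/2}B\}\;\mathbb E\,\mu^{-L}.$$
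Since $\rho_{q-1}(G-v)\le B$, it remains to prove $\mathbb E\mu^{-L}<\mu^{-1/2}$ for (i), and $\mathbb E\mu^{-L}\le\mu^{-1}$ for (ii).

*Step 4: the expectation.* Suppose that $u\in U$ has at most one neighbour in $U$. Fix $k-2$ of its neighbours other than $v$. Then $\lambda(u)=1$ requires all of them to be marked, and $\lambda(u)>0$ requires at most one to be unmarked. Thus
$$\mathbb E\lambda(u)\le\eta:=x^{k-2}+\tfrac{k-2}{2}x^{k-3}(1-x).$$
If $u$ has at least two neighbours in $U$, then $\lambda(u)\in\{0,x/3\}$, and a nonzero value requires at least $k-4$ specified vertices to be marked. So $\mathbb E\lambda(u)\le x^{k-3}/3\le\eta$.

By (7) and the convexity of $t\mapsto\mu^{-t}$ on $[0,d]$,
$$\mathbb E\mu^{-L}\le1+(\mu^{-d}-1)\eta.\tag{8}$$

*Case $k\ge6$.* Here $x\le1/5$ and $\eta\le\frac{k-2}2x^{k-3}\le x^2/2$. For (i), $\mu^{-k}\le\mu^{-(y+1)}\le(5/4)^6<4$, so (8) is at most $1+\frac32x^2<1+\frac x2\le\mu^{-1/2}$. For (ii), $\mu^{-d}\le\mu^{-2y}\le(5/4)^{10}<10$, so (8) is at most $1+\frac92x^2\le1+x\le\mu^{-1}$.

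*Case $k=5$, $q\ge6$.* We need
$$\frac{(\mu^{-5}-1)\eta}{\mu^{-1/2}-1}=\frac{x^2(3-x)}2\sum_{i=0}^9\mu^{-i/2}<1 .$$
Both factors increase with $x$. At $x=1/5$ their product is less than $0.056\cdot17.4<1$.

*Case $k=q=5$.* Here $\mu=3/4$, and we use (7) more carefully. Put
$$T=\sum_{u\in U}\min\{\lambda(u),\tfrac12\},\qquad i=|\{u\in U:\lambda(u)=1\}|.$$
The marking conditions above give $\mathbb ET\le5\cdot\frac12\cdot\frac{10}{64}=\frac{25}{64}$ and $\mathbb Ei\le\frac5{64}$.

If $I\ne\{v\}$ and $t=|U\setminus C_0|$, then $|Q\setminus U|\ge4-(5-t)=t-1$. So the term subtracted in (7) is at least $\max\{0,t/2-1\}$. Hence in all cases $L\le i/2+\min\{1,T\}$. Using convexity, $0\le i\le5$ and $(4/3)^{5/2}<2.1$, we get
$$\mu^{-L}\le\left(\tfrac43\right)^{i/2}\Big(1+\tfrac13\min\{1,T\}\Big)\le1+\tfrac T3+\tfrac43\Big(\left(\tfrac43\right)^{i/2}-1\Big)\le1+\tfrac T3+\tfrac{3i}{10}.$$
Therefore $\mathbb E\mu^{-L}\le1+\frac{59}{384}<1.154<\mu^{-1/2}$. ∎

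## 5. Proofs of Theorems A and C

**Proof of Theorem A.** By Lemma 1(a), we may assume that $G$ is $k$-critical. The same reduction extends the theorem to connected graphs with $\chi\ge k$, with no clique condition when $s=0$.

We use induction on $k$. The case $k=4$ follows from Proposition 4 if $q\ge5$, and from [5] if $q=4$.

Let $k\ge5$. The case $G=K_k$ is trivial. Otherwise $G$ is $K_k$-free, so we may assume that $s\ge1$. Put $x'=1/(y-1)\le1/3$. By induction, the hypothesis of Lemma 5 holds with
$$B=(1-(s-1)x')\,\rho_{q-1}(K_{k-1}).$$
By (2), $\mu^{k-1}B=(1-sx)\rho_q(K_k)$. So we must show that $\rho_q(G)<\mu^{k-1}B$.

Choose $v$ of degree at least $k$. If $v$ is adjacent to every other vertex, then $n\ge k+2$ gives
$$\rho_q(G)=\mu^{n-2}\rho_{q-1}(G-v)\le\mu^kB<\mu^{k-1}B.$$

Otherwise let $v'$ be a non-neighbour of $v$. Then $G-\{v,v'\}$ contains a $(k-1)$-critical graph $H$. Let $u$ be the last vertex in an ordering of $G-v$ from $H$. The graph $G-v-u$ is connected and contains $H$, so $\rho_{q-1}(G-v-u)\le B$.

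Identifying two nonadjacent vertices of $G-v-u$ does not lower its chromatic number and raises its clique number by at most one. By induction, and since $y-s\ge3$, the resulting graph has
$$\rho_{q-1}\le(1-(s-2)x')\,\rho_{q-1}(K_{k-1})=\frac{y-s+1}{y-s}\,B\le\tfrac43B .$$
(For $s=1$ this follows from the case $s=0$ of the induction hypothesis.) Lemma 1(b) with $j=2$ now gives
$$\rho_{q-1}(G-v)\le\big(1-x'+\tfrac43x'^2\big)B\le\big(1-\tfrac{x'}2\big)B\le(1+x')^{-1/2}B=\mu^{1/2}B .$$
Lemma 5(i) completes the proof. ∎

**Proof of Theorem C.** By [4] we may assume that $q\ge5$. The clique with one ear attains the stated bound. It has $\theta=\rho(C_{n-k+2})$, which is at least $1-x$ by (2).

Let $G$ be any other 2-connected $k$-chromatic graph of order $n$. If $G$ is $K_k$-free, then $\theta(G)<1-x$ by Theorem A. Otherwise an ear decomposition starting from $K_k$ has at least two ears, so $r(G)\ge r(K_k)+2$. Lemma 2 gives $\theta(G)\le1-2x+3x^2<1-x$. ∎

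## 6. Proof of Theorem B

By (3), the claimed bounds are $\theta(G)\le\theta(D_k)$ for $k\ge5$ and $\theta(G)\le\theta(M)$ for $k=4$. Also $\theta(D_4)<\theta(M)$. We prove that, for $q\ge q_0$,
$$\theta(G)<\theta(D_k)\quad\text{for every $k$-critical }G\notin\{K_k,D_k,M\}.\tag{9}$$
The bounds then follow from Lemma 1(a). Put $N=n-k$, so that $N\ge3$ by (F5).

### Large $k$

We first prove (9) for all $q\ge k\ge k_0$, where $k_0$ is an absolute constant. Put $\Lambda=k(1+\log k)/q$. Since $q-k+i\ge qi/k$ for $i\le k$,
$$\log\frac{y}{q-k+1}\le\sum_{i=1}^{k-2}\frac1{q-k+i}\le\Lambda .$$
Hence $\theta(D_k)>\big((q-k+2)/y\big)^2>e^{-2\Lambda}$.

*Case 1: $N\le k/5$.* Write $G=K_{k-h}\vee G'$ as in (F5), and put $q'=q-k+h$. Then $P_{G'}(q')\le(q')_h\,q'^N$. For $h\ge4$ this follows from Theorem A. For $h=3$, $G'$ is an odd cycle and $P_{G'}(q')=(q')_3\sum_{i=0}^{N/2}(q'-1)^{2i}$. Since $P_G(q)=(q)_{k-h}P_{G'}(q')$, we get $\theta(G)\le(q'/y)^N$.

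For $k\ge24$, the function $N\mapsto\big(\frac{3N}{2(k-1)}\big)^N$ decreases on $[3,k/5]$, and so
$$\Big(\frac h{k-1}\Big)^N\le\Big(\frac9{2(k-1)}\Big)^3\le\Big(\frac2{k-1}\Big)^2 .$$
Put $\tau=(k-1)/y\in(0,1]$. By convexity,
$$\Big(\frac{q'}y\Big)^{N/2}=\Big(1-\tau+\frac{\tau h}{k-1}\Big)^{N/2}\le1-\tau+\frac{2\tau}{k-1}=\frac{q-k+2}{y}.$$
This proves (9).

*Case 2: $N>k/5$ and $\omega(G)\ge k-k^{2/3}$.* Let $K$ be a largest clique and put $m=\lfloor k/5\rfloor$, so that $mx\le1/4$. Let $A$ consist of the last $m$ vertices of an ordering from $K$. Then $G-A$ has a spanning subgraph $T$ that is a leaf extension of $K$. Each $u\in A$ has at least $k-m\ge m$ neighbours in $T$. Fix a set $S_u$ of $m$ of them.

Generate a uniform colouring of $T$ by colouring $K$ first and then adding the leaves. Let $m-Z_u$ be the number of colours on $S_u$. Given the past, each vertex of $S_u$ repeats an earlier colour of $S_u$ with probability at most $mx$; for vertices of $K$ this probability is zero. Thus
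$$\mathbb Ee^{mxZ_u}\le\big(1+mx(e^{1/4}-1)\big)^m\le e^{0.3m^2x}.$$
By Hölder's inequality, for $m\ge5$,
$$\frac{\rho(G)}{\rho(K)}\le\mathbb E\prod_{u\in A}\frac{q-m+Z_u}{y}\le e^{-m(m-1)x}\max_{u\in A}\mathbb Ee^{mxZ_u}\le e^{-m^2/(2q)} .$$
Also $\rho(K)/\rho(K_k)\le\big(y/(q-k+1)\big)^{k-\omega(G)}\le e^{k^{2/3}\Lambda}$. Therefore
$$\log\theta(G)\le k^{2/3}\Lambda-\frac{m^2}{2q}<-2\Lambda$$
for large $k$, uniformly in $q$.

*Case 3: $\omega(G)<k-k^{2/3}$.* Put $t=\lfloor k^{2/3}/2\rfloor$, $D=\lfloor\sqrt k\rfloor$ and $q_j=q-k+j$. Let $\theta_j$ be the maximum of $\rho_{q_j}(H)/\rho_{q_j}(K_j)$ over the $j$-critical subgraphs $H$ of $G$.

Let $k$ be large and $k-t<j\le k$. By (F4), each such $H$ has maximum degree at least
$$j-2+a(j-\omega(G))\ge j+D .$$
Lemma 5(ii) with $d=j+D\le2j-2$, together with (2), gives
$$\theta_j\le\Big(1-\frac1{q_j-1}\Big)^D\theta_{j-1}\le e^{-D/q}\theta_{j-1}.$$
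By Theorem A, $\theta_{k-t}\le1$. So $\log\theta(G)\le-Dt/q<-2\Lambda$ for large $k$, uniformly in $q$.

### Bounded $k$

Now let $4\le k<k_0$. If $N\ge4$, Dirac's bound in (F1) gives
$$r(G)-r(K_k)\ge\tfrac12(k-3)(N+1)>2(k-3).$$
If $N=3$, then (F5) shows that $r(G)-r(K_k)$ is $3k-10$ or $3k-9$, according as the factor is $M$ or $M'$. This also exceeds $2(k-3)$, because $G\ne M$. Hence
$$r(G)\ge R:=\tbinom{k-1}2+2(k-3)+1.$$

Take a connected spanning subgraph with $r=R$, and an ordering of it from one vertex. Apply Lemma 1(b) at each step with $\beta=1$. Since $\sum_u(j(u)-1)=R$, we obtain
$$\rho(G)\le(1-x)^R+\tbinom{R+1}2x^2=1-Rx+O_k(x^2),$$
uniformly in $n$. By (2) and (3), $\rho(D_k)=1-(R-1)x+O_k(x^2)$. So (9) holds once $q$ is large in terms of $k$. There are finitely many $k<k_0$, so a single $q_0$ suffices.

For $k=5$ these estimates give $\rho(G)\le1-11x+121x^2$ and $\rho(D_5)\ge1-10x+40x^2-80x^3$. The first bound is smaller when $q\ge83$.

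### Equality

Leaf extensions preserve $\rho$. Conversely, suppose that $G$ attains equality. By (9), it has a spanning subgraph $T$ that is a leaf extension of the extremal critical graph $H$. It suffices to show that any two nonadjacent vertices $u,u'$ of $T$ share a colour in some $q$-colouring, since then any additional edge strictly lowers the count.

If one of them lies in $H$, colour $T-\{u,u'\}$ with $k-1$ colours and give both vertices colour $k$. Otherwise colour $H$, and give $u,u'$ a colour absent from their at most two neighbours in $H$. Then colour the remaining vertices outwards from $H$. Each has at most two forbidden colours. ∎

## 7. Proof of Theorem D

As in [4], we show that a graph with many colourings is essentially a large complete bipartite graph. By [4] we may assume that $q\ge5$. We may also assume that $n$ is large and $\rho(G)\ge x^{\ell-1}\rho(K_k)$. We must prove
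$$\rho(G)\le x^{\ell-1}\rho(K_k)+O(\mu^n).$$
Implied constants depend only on $q,k,\ell$.

*Step 1: $G$ has a vertex cover of bounded size.* Fix a vertex $v$, take the order of Lemma 3 with $S=\{v\}$, and put $v$ first. Joining each $u\ne v$ to its earliest neighbour $p(u)$ gives a spanning tree $T$. Colour $T$ uniformly at random, in this order. The colouring is proper on $G$ with probability $\rho(G)$.

Let $F$ be a matching in $G-E(T)$. If $bu\in F$ and $b$ precedes $u$, then $p(u)$ precedes $b$. Given the past, $b$ avoids the colour of $p(u)$ with probability at least $1-x$. If it does, then $u$ receives the colour of $b$ with conditional probability $x$. Different edges of $F$ involve different steps, so these events can be coupled with independent trials. Hence
$$\rho(G)\le\big(1-x(1-x)\big)^{|F|},$$
and so $|F|=O(1)$.

The same holds for the tree $T'$ defined by the reverse order, again with $v$ first. Taking the ends of maximal matchings gives a set $X_0\ni v$ of size $O(1)$ such that every edge of $G-X_0$ lies in both trees. Each vertex of $G-X_0$ has at most one earlier and one later neighbour in $G-X_0$. Since $\ell\ge3$, it has a neighbour in $X_0$.

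If $G-X_0$ has a matching of size $t$, then colouring $X_0$ first gives
$$P_G(q)\le q^{|X_0|}(y^2-y+1)^t\,y^{\,n-|X_0|-2t}.$$
Thus $t=O(1)$, and $G$ has a vertex cover $X$ of size $O(1)$.

*Step 2: almost all vertices have the same neighbourhood.* Let $Y\subseteq X$ be the most common neighbourhood among the vertices outside $X$, shared by $z$ of them. Then $|Y|\ge\ell$ and $z=\Omega(n)$.

Colourings that are not constant on $Y$ contribute $O(\mu^z)$ to $\rho(G)$. In particular, $Y$ is independent. Let $J$ be obtained by identifying $Y$ to one vertex. Then $J$ is connected, $\chi(J)\ge k$, and
$$x^{\ell-1}\rho(K_k)\le\rho(G)\le x^{|Y|-1}\rho(J)+O(\mu^z).\tag{10}$$
By Theorem A and (Gap), for large $n$ this forces $|Y|=\ell$ and forces $J$ to be a leaf extension of $K_k$. So $J$ has $n+O(1)$ edges.

The vertices outside $X$ are independent, and each one whose neighbourhood is not $Y$ has degree at least 2 in $J$. Counting edges gives $z\ge n-O(1)$. Substituting this into (10) proves the theorem. ∎
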